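# Forrester's formula for Lyapunov exponents by coin tossing

Claude

*Autonomous unpublished manuscript*

## Abstract

Forrester found a determinant formula for all Lyapunov exponents of a product of complex Gaussian matrices with arbitrary covariance. His proof rests on the Harish-Chandra–Itzykson–Zuber integral. We give a short, self-contained proof that needs no matrix-integral formula, eigenvalue density or Jacobian. A $2\times2$ computation shows that a certain probability is affine in each of $d$ parameters. It is therefore determined by its values at the corners of a cube, and these are $0$ or $1$ by counting dimensions. Cramer's rule then gives the formula.

## 1. The theorem and earlier work

Call a random vector or matrix *standard Gaussian* if its entries are independent with density $\pi^{-1}e^{-|z|^2}$ on $\mathbb C$. Let $\Sigma$ be a positive definite $d\times d$ matrix, and let $y_1,\dots,y_d$ be the eigenvalues of $\Sigma^{-1}$. Put
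$$A_n=\Sigma^{1/2}G_n,\qquad P_N=A_N\cdots A_1,$$
where the $G_n$ are independent standard Gaussian $d\times d$ matrices. If $\lambda_1(N)\ge\dots\ge\lambda_d(N)$ are the eigenvalues of $P_N^*P_N$, the Lyapunov exponents are
$$\mu_k=\lim_{N\to\infty}\frac1{2N}\log\lambda_k(N).$$

Let $V=[y_j^{\,i-1}]_{i,j=1}^d$ be the Vandermonde matrix, so that $\det V=\prod_{i<j}(y_j-y_i)$. For a function $\phi$, let $V_k(\phi)$ be $V$ with its $k$th row replaced by $[\,y_j^{\,k-1}\phi(y_j)\,]_{j=1}^d$. Write $\Psi=\Gamma'/\Gamma$.

**Theorem** (Forrester [3, Proposition 2]). *For $1\le k\le d$, the limit $\mu_k$ exists almost surely, and*
$$\mu_k=\frac12\Psi(k)-\frac{\det V_k(\log)}{2\det V}.\tag{1}$$
*If some of the $y_j$ coincide, the quotient is understood as its limit, which exists.*

### Earlier proofs

Forrester starts from the formula of Cohen and Newman [2, 10], which expresses $\mu_1+\dots+\mu_k$ as an expected log-determinant. Following work in wireless communications, he then:

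1. changes variables to the eigenvalues and eigenvectors of a rank-$k$ Wishart matrix;
2. applies the Harish-Chandra–Itzykson–Zuber (HCIZ) formula;
3. takes a confluent limit in $d-k$ eigenvalues;
4. evaluates a $k$-fold integral as a determinant and differentiates it in a parameter.

The later accounts [4, §2.3] and [8, §2] also rely on HCIZ for (1).

One can instead differentiate the Gelfand–Naimark spherical integral, stated for example in [5]. This is quick once that integral is granted. However, up to gamma factors, that integral is the joint moment generating function of the variables whose means we want, so it contains the difficulty.

For $k=1$, Kargin [8] gave a proof by contour integration. Forrester and Zhang [6] simplified it using an integral representation of the logarithm, a device we also use in Step 4. I know of no earlier elementary proof of (1) for all $k$.

### What is new

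The contribution is an elementary proof for all $k$, $d$ and $\Sigma$. Beyond linear algebra and basic probability, it uses only the two facts listed at the start of Section 2. It does not assume Oseledec's theorem. It also expresses every $\mu_k$ as an expected order statistic of independent scalar variables (Section 3).

Two intermediate statements are known, and both are proved here in full.

- Equation (2) and the argument for it go back to Cohen and Newman [2, 10].
- Lemma 2 is a probabilistic form of a formula of Gao, Smith and Clark [7] for signal-to-interference ratios. They derived it from Khatri's matrix-variate distribution theory [9]. Nguyen, Zhang and Hui [11, Theorem 3.1] gave another derivation by multivariate analysis.

To my knowledge, the new steps are the $2\times2$ argument of Lemma 1, which yields Lemma 2 in a few lines, and the passage from Lemma 2 to the Lyapunov exponents.

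## 2. The proof

We use two standard facts.

**(G)** The law of a standard Gaussian matrix is unchanged by multiplication on either side by a fixed unitary matrix. If $g\in\mathbb C^m$ is standard Gaussian, then $|g|^2$ has density $x^{m-1}e^{-x}/\Gamma(m)$. Hence $\log|g|^2$ is integrable, with mean $\Psi(m)$.

**(A)** If $v$ is uniform on the unit sphere of $\mathbb C^2$, then $|v_1|^2$ is uniform on $[0,1]$. Indeed, it has the law of $E_1/(E_1+E_2)$ for independent standard exponentials $E_1,E_2$. This is a form of Archimedes' hat-box theorem.

Write $M\preceq M'$ if $M'-M$ is positive semidefinite. For positive definite $M$, conjugation by $M^{-1/2}$ shows that
$$gg^*\preceq M\iff g^*M^{-1}g\le1.$$

### Step 1. Reduction to one random variable

Let $H$ be a standard Gaussian $d\times k$ matrix and put $W_k=H^*\Sigma H$. Gram–Schmidt writes $\det H^*H$ as a product of squared lengths of standard Gaussian vectors of dimensions $d,d-1,\dots,d-k+1$. The ratio $\det W_k/\det H^*H$ lies between two positive constants. So $\log\det W_k$ is integrable.

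Let $Q_0$ consist of any $k$ distinct columns of the identity matrix. Factor successively $A_nQ_{n-1}=Q_nR_n$ by Gram–Schmidt, where $Q_n$ has orthonormal columns and $R_n$ is $k\times k$. Given $G_1,\dots,G_{n-1}$, the matrix $G_nQ_{n-1}$ is standard Gaussian by (G). Thus the matrices $R_n^*R_n$ are independent copies of $W_k$. Since $P_NQ_0=Q_NR_N\cdots R_1$, the strong law of large numbers gives
$$\frac1N\log\det(Q_0^*P_N^*P_NQ_0)\longrightarrow\mathbb E\log\det W_k\quad\text{a.s.}$$

So all principal $k\times k$ minors of $P_N^*P_N$ have this exponential growth rate, and so does their sum. That sum is the $k$th elementary symmetric function of the $\lambda_i(N)$, which lies between $\lambda_1\cdots\lambda_k$ and $\binom dk\lambda_1\cdots\lambda_k$. Therefore the exponents exist, and
$$2(\mu_1+\dots+\mu_k)=\mathbb E\log\det W_k.\tag{2}$$

Take $W_{k-1}$ to be the leading block of $W_k$, with $\det W_0=1$. Then $(W_k^{-1})_{kk}=\det W_{k-1}/\det W_k$, so $2\mu_k=-\mathbb E\log(W_k^{-1})_{kk}$.

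Now fix $k$. Let $g\in\mathbb C^k$ be standard Gaussian and independent of $H$, and set
$$q=g^*W_k^{-1}g.$$
The law of $W_k$ is invariant under unitary conjugation. Conditioning on $g$ therefore shows that $q$ has the law of $|g|^2(W_k^{-1})_{kk}$. Hence $\log q$ is integrable and
$$2\mu_k=\Psi(k)-\mathbb E\log q.\tag{3}$$

### Step 2. A $2\times2$ computation

**Lemma 1.** *Let $M$ be a fixed positive semidefinite $k\times k$ matrix, and let $g,h\in\mathbb C^k$ be independent standard Gaussian vectors. Then, for $s\ge0$,*
$$\mathbb P(gg^*\preceq M+s\,hh^*)$$
*is an affine function of $p=s/(1+s)$.*

*Proof.* As $\varepsilon\downarrow0$, the events for $M+\varepsilon I$ decrease to the event for $M$. Pointwise limits of affine functions are affine, so we may assume that $M$ is positive definite.

Consider the $2\times2$ matrix $B=[\,g\ \ h\,]^*M^{-1}[\,g\ \ h\,]$. Let $0\le a\le b$ be its eigenvalues, and put $u=B_{11}$. By (G), the law of $B$ is invariant under unitary conjugation. So $(a,b,u)$ has the law of $(a,b,v^*Bv)$, where $v$ is an independent uniform unit vector. By (A), applied in an eigenbasis of $B$, the conditional law of $u$ given $a,b$ is uniform on $[a,b]$.

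The Sherman–Morrison formula for a rank-one update gives
$$g^*(M+s\,hh^*)^{-1}g=B_{11}-\frac{s|B_{12}|^2}{1+sB_{22}}=\frac{u+s\,ab}{1+s(a+b-u)}.$$
This is at most $1$ exactly when
$$u\le\theta:=1-p(1-a)(1-b).$$
Condition on $a,b$. There are three cases, and which one occurs does not depend on $p$.

- If $a>1$, then $\theta\le1<a$, and the probability is $0$.
- If $b\le1$, then $\theta\ge1-(1-b)=b$, and the probability is $1$.
- If $a\le1<b$, then $1\le\theta\le1+(b-1)=b$, and the probability is $(\theta-a)/(b-a)$.

Each expression is affine in $p$, and hence so is the average over $a,b$. ∎

### Step 3. The law of $q$

For $t>0$, toss $d$ independent coins, the $j$th showing heads with probability $t/(t+y_j)$. Let $S_t$ be the number of heads.

**Lemma 2.** $\ \mathbb P(q\le t)=\mathbb P(S_t\ge k)$.

*Proof.* By (G) we may take $\Sigma$ diagonal. Then $W_k=\sum_jy_j^{-1}h_jh_j^*$, where $h_1^*,\dots,h_d^*$ are the rows of $H$. For $p\in[0,1)^d$ define
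$$F(p)=\mathbb P\Big(gg^*\preceq\sum_{j=1}^d\frac{p_j}{1-p_j}\,h_jh_j^*\Big).$$
Since $q\le t$ means $gg^*\preceq tW_k$, we have $\mathbb P(q\le t)=F(p)$ at $p_j=t/(t+y_j)$.

Lemma 1, applied conditionally on all $h_i$ with $i\ne j$, shows that $F$ is affine in $p_j$. So $F$ is a polynomial of degree at most one in each variable. Such a polynomial is determined by its values at the corners of $[0,1]^d$.

For $J\subseteq\{1,\dots,d\}$, its value at the corner $\mathbf 1_J$ is
$$\lim_{r\uparrow1}F(r\mathbf 1_J)=\mathbb P\Big(gg^*\preceq s\sum_{j\in J}h_jh_j^*\ \text{ for some }s>0\Big)=\mathbb P\big(g\in\operatorname{span}\{h_j:j\in J\}\big).$$
The span almost surely has dimension $\min(|J|,k)$. So this value is $1$ if $|J|\ge k$, and $0$ otherwise.

The probability of at least $k$ heads among independent coins with biases $p_1,\dots,p_d$ is also affine in each $p_j$, and it has the same corner values. The two functions are therefore equal. ∎

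### Step 4. Cramer's rule

Suppose first that the $y_j$ are distinct, and put $D(\phi)=\det V_k(\phi)/\det V$. By (3), we must show that $\mathbb E\log q=D(\log)$.

Expanding along row $k$ shows that $D(\phi)$ is a fixed linear combination of $\phi(y_1),\dots,\phi(y_d)$. Clearly $D(1)=1$. By Cramer's rule, $D(\phi)$ is the coefficient of $x^{k-1}$ in the polynomial of degree less than $d$ that agrees with $x^{k-1}\phi(x)$ at $y_1,\dots,y_d$.

Take $\phi_t(x)=x/(x+t)$ and write $z=-x/t$. Then
$$x^{k-1}\phi_t(x)=(-t)^{k-1}\frac{z^k}{z-1},\qquad\qquad \mathbb E\,z^{S_t}=\prod_{j=1}^d\frac{y_j-x}{y_j+t}.$$
The second expression vanishes at every $x=y_j$. So the interpolating polynomial is
$$(-t)^{k-1}\,\mathbb E\,\frac{z^k-z^{S_t}}{z-1}.$$
Indeed, $(z^k-z^m)/(z-1)=\sum_{0\le i<k}z^i-\sum_{0\le i<m}z^i$ has degree less than $d$ for $0\le m\le d$. Its coefficient of $z^{k-1}$ is $1$ if $m<k$, and $0$ otherwise. Since $(-t)^{k-1}z^{k-1}=x^{k-1}$, Lemma 2 gives
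$$D(\phi_t)=\mathbb P(S_t<k)=\mathbb P(q>t).\tag{4}$$

For $x>0$, direct integration gives
$$\log x=\int_0^\infty\Big(\mathbf 1_{\{x>t\}}-\frac1{1+t}\Big)\frac{dt}t=\int_0^\infty\Big(\phi_t(x)-\frac1{1+t}\Big)\frac{dt}t.$$
Put $x=q$ in the first integral and take expectations. Fubini's theorem applies, because the integral of the absolute value is $\log(1+q)+\log(1+1/q)\le|\log q|+2\log2$. Apply $D$ to the second integral. By (4), the two results agree:
$$\mathbb E\log q=\int_0^\infty\Big(D(\phi_t)-\frac1{1+t}\Big)\frac{dt}t=D(\log).$$
This proves (1) for distinct $y_j$.

Finally, if each $\log y_j$ changes by at most $\varepsilon$, then so does $\log q=\log g^*(\sum_jy_j^{-1}h_jh_j^*)^{-1}g$. By (3), $\mu_k$ is continuous in $(y_1,\dots,y_d)$. This gives the case of repeated eigenvalues and completes the proof. ∎

## 3. Consequences

The proof also gives a formula that needs no limit at repeated eigenvalues.

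**Corollary.** *Let $L_1,\dots,L_d$ be independent standard logistic variables, so that $\mathbb P(L_j\le x)=1/(1+e^{-x})$. For every positive definite $\Sigma$,*
$$2\mu_k=\Psi(k)+\mathbb E\big[\,k\text{th largest of }\ L_1-\log y_1,\ \dots,\ L_d-\log y_d\,\big].\tag{5}$$

*Proof.* The events $\{L_j-\log y_j\ge-\log t\}$ are independent, with probabilities $t/(t+y_j)$. The $k$th largest variable is at least $-\log t$ exactly when at least $k$ of these events occur. By Lemma 2 it has the law of $-\log q$. Now use (3). ∎

**The sum rule.** Summing (5) over $k$ and using $\mathbb EL_j=0$ gives [3, Corollary 1]:
$$2(\mu_1+\dots+\mu_d)=\log\det\Sigma+\sum_{k=1}^d\Psi(k).$$

**A single integral.** Write $\det(I+t\Sigma)=\sum_{m=0}^de_mt^m$. Then $\mathbb P(S_t=m)=e_mt^m/\det(I+t\Sigma)$. Since $\log q=\int_0^\infty(\mathbf 1_{\{q>t\}}-\mathbf 1_{\{t\le1\}})\,dt/t$, equation (3) and Lemma 2 give
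$$2\mu_k=\Psi(k)+\int_0^\infty\Big(\mathbf 1_{\{t\le1\}}-\frac{e_0+e_1t+\dots+e_{k-1}t^{k-1}}{\det(I+t\Sigma)}\Big)\frac{dt}t.$$
For $k=1$ this is the complex case of Kargin's formula [8, Theorem 1.1].

**The case $\Sigma=I$.** Equation (2) and the Gram–Schmidt factorization in Step 1 give $\mu_k=\frac12\Psi(d-k+1)$. This is [3, Proposition 1], whose statement omits the factor $\frac12$, as noted in [8]. It follows that $D(\log)\to\Psi(k)-\Psi(d-k+1)$ as $\Sigma\to I$. The term $\Psi(k)$ in (1) is thus consistent with this special case, and it should not be changed to $\Psi(d-k+1)$ as a remark in [1] suggests.
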